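\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\begin{document}

\title{A Classification of the Fourier-Reflexive Partitions Determined by Support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract---}Let $\bH$ be a product of finite abelian groups, each of order at least four. We classify all Fourier-reflexive partitions of $\bH$ in which the block of a codeword depends only on its support. No metric or order on the coordinates is assumed, yet every such partition comes from a poset and a partition of its ideals that is biregular for inclusion. The only exceptional ingredient is the parity of the Hamming weight on a set of quaternary coordinates. Equivalently, we determine all fusions, primitive or not, of a tensor product of trivial association schemes of orders at least four. The bound four is sharp. For weights that respect support, we extend the classification to all nonbinary alphabets, and to arbitrary alphabets when all coordinates have the same weight. In particular, we list all combinatorial metrics that induce a Fourier-reflexive partition.

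\section{Introduction}

Let $\Omega$ be a nonempty finite set, let $(H_i\mid i\in\Omega)$ be additive finite abelian groups of orders $h_i\geqslant2$, and put $\bH=\prod_{i\in\Omega}H_i$. For $x\in\bH$, let $\supp(x)=\{i\mid x_i\neq0\}$. For $S\subseteq\Omega$, let $\bH_S=\{x\mid\supp(x)\subseteq S\}$, and let $x_S$ be the component of $x$ in $\bH_S$. The same notation applies to the character group $\hat\bH=\prod_i\hat H_i$. The Fourier transform of $f:\bH\to\mathbb C$ is $\hat f(\chi)=\sum_xf(x)\chi(x)$.

Given a partition $\Gamma$ of $\bH$, we write $x\sim y$ if $x$ and $y$ lie in the same block, and we call a function that is constant on blocks a \emph{class function}. Two characters lie in the same block of the \emph{dual partition} $\widehat\Gamma$ if the transform of every class function takes the same value on them. Following Gluesing-Luerssen \cite{GL}, $\Gamma$ is \emph{Fourier-reflexive}, or briefly \emph{reflexive}, if the dual of $\widehat\Gamma$ is $\Gamma$. The $\Gamma$-distribution of an additive code and the $\widehat\Gamma$-distribution of its dual are then linked by an invertible MacWilliams identity. We use the following known facts (see \cite[Section 2]{GL} and \cite{ZE}).

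\begin{theorem}\label{known}
$\Gamma$ is reflexive if and only if $|\Gamma|=|\widehat\Gamma|$. In that case $\{0\}$ is a block, the class functions are closed under convolution, $\widehat\Gamma$ is reflexive, and the Fourier transform maps the class functions of $\Gamma$ onto those of $\widehat\Gamma$.
\end{theorem}

\begin{definition}
$\Gamma$ is a \emph{support partition} if codewords with equal supports lie in the same block. A \emph{weight that respects support} (see \cite{MF}) is a map $w:2^\Omega\to\mathbb R$ such that $w(\emptyset)=0<w(S)\leqslant w(S')$ whenever $\emptyset\neq S\subseteq S'$. We put $w(x)=w(\supp(x))$ and let $\Gamma_w$ be the partition of $\bH$ into the level sets of $w$.
\end{definition}

The Hamming, poset, poset-block, weighted poset, digraph, combinatorial and symbol-pair metrics all come from such weights. Refinements such as split weight enumerators and shape enumerators also come from support partitions. This leads to the following question.

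\begin{question}\label{question}
Which support partitions are reflexive?
\end{question}

In coding theory the question has been studied one family at a time. Kim and Oh \cite{KO} classified the posets that admit a MacWilliams identity. Xu, Kan and Han \cite{XKH1} proved a conjecture from \cite{GL} by showing that a poset weight is reflexive exactly when the poset is hierarchical and the $h_i$ are constant on each level. In \cite{XKH2} they obtained partial results for weighted poset metrics and combinatorial metrics. Pinheiro, Machado and Firer \cite{PMF} found the combinatorial metrics that satisfy a MacWilliams identity with the same metric on both sides. For a given poset, Choi, Hyun, Kim and Oh \cite{CHKO} expressed through character sums when an equivalence relation on the ideals yields a MacWilliams identity, and they showed that orbits of poset automorphisms do. Ravagnani \cite{Ra} constructed reflexive partitions from regular lattices.

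By \cite{ZE}, Question \ref{question} also asks for all fusions of the association scheme $\bigotimes_i\mathcal T_{h_i}$, where $\mathcal T_h$ is the trivial scheme on $h$ points. Muzychuk \cite{Mu1} determined the fusions of the Hamming scheme $H(n,q)$ for $q\geqslant4$: there is one nontrivial fusion for $q=4$ and none for $q>4$. He also described the rational Schur rings over cyclic groups by lattices of subgroups \cite{Mu2}. Eberhard \cite{Eb} described the schemes between $\mathcal T_q^{\,n}$ and $H(n,q)$ for $q\geqslant3^n+4$. The result closest to ours is due to Eberhard and Muzychuk \cite{EM}, who classified the \emph{primitive} fusions of $\mathcal T_q^{\,n}$ when $q$ is \emph{sufficiently large in terms of $n$}. They leave the imprimitive fusions unclassified.

In this paper we answer Question \ref{question} whenever all $h_i\geqslant4$, for every length and without assuming primitivity or equal alphabets (Theorems \ref{suff} and \ref{main}). A poset on the coordinates, which is the starting point of \cite{CHKO,KO,XKH1}, turns out to be forced by reflexivity. For weights that respect support we also treat smaller alphabets (Theorem \ref{weights}), and we settle the question for all combinatorial metrics (Corollary \ref{comb}). Ternary partitions not induced by a weight, and weights with binary coordinates and unequal singleton weights, are not classified here (see Remark \ref{sharp}).

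Section 2 states the results. Section 3 decides when a partition built on a given poset is reflexive. Section 4 constructs the poset from an arbitrary reflexive support partition, by proving an inequality for Babai's distinguishing numbers \cite{Ba} and applying it to both $\Gamma$ and $\widehat\Gamma$. Section 5 deals with weights.

\section{The classification}

We abbreviate $S\cup\{i\}$ and $S\setminus\{i\}$ to $S+i$ and $S-i$. We write $1_X$ for the indicator of $X$, $\delta$ for $1_{\{0\}}$, and $[P]$ for $1$ or $0$ according as the statement $P$ is true or false.

\subsection{Frames and admissible partitions}

\begin{definition}
A \emph{cell} is a nonempty set $B\subseteq\Omega$ together with one of the following functions $\rho_B$ on $\bH_B$, where $k=|\supp(x)|$.
\begin{itemize}
\item \emph{Complete cell}: $\rho_B(x)=\min(k,1)$.
\item \emph{Parity cell}, for $|B|\geqslant3$ and $h_i=4$ on $B$: $\rho_B(x)$ is $0$ if $k=0$, $1$ if $k$ is odd, and $2$ otherwise.
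\item \emph{Halved cube cell}, for $|B|\geqslant3$ and $h_i=2$ on $B$: $\rho_B(x)=\lceil k/2\rceil$.
\item \emph{Cocktail party cell}, for $|B|\geqslant3$ and $h_i=2$ on $B$: $\rho_B(x)$ is $0$ if $k=0$, $2$ if $k=|B|$, and $1$ otherwise.
\end{itemize}
\end{definition}

In each case $\rho_B$ is the distance from $0$ in a distance-regular Cayley graph on $\bH_B$. For complete graphs, halved $(|B|+1)$-cubes and cocktail party graphs, see \cite{BCN}. For a parity cell, put $\varphi_B(x)=(-1)^{|\supp(x)|}$. On one coordinate this function is $2\delta-1$, so
\begin{equation}\label{phi}
\hat\varphi_B=(-2)^{|B|}\varphi_B,\qquad\varphi_B*\varphi_B=4^{|B|}\delta.
\end{equation}
Hence any two distinct vertices have $4^{|B|-1}+(-2)^{|B|-1}\geqslant20$ common neighbors.

We write $r_B$ for the diameter of the graph, $\kappa_s$ for its valencies, and $p^s_{jk}$, $b_s$, $c_s$ for its intersection numbers. In all four cases,
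\begin{equation}\label{c3}
c_s\geqslant3\quad\text{for }2\leqslant s\leqslant r_B.
\end{equation}

\begin{definition}
A \emph{frame} $\cF$ is a partition of $\Omega$ into cells, together with a partial order on the cells. Let $\dn B$ (resp.\ $\up B$) be the union of the cells strictly below (resp.\ above) $B$. Let $\bQ$ be the poset obtained by replacing each cell $B$ with a chain $(B,1)<\dots<(B,r_B)$, and let $\cI(\bQ)$ be its set of ideals. The \emph{type} of $(B,k)$ consists of $k$ and the intersection array of $B$. The \emph{shape} of $x\in\bH$ is the ideal
$$\sh(x)=\big\langle(B,\rho_B(x_B))\mid x_B\neq0\big\rangle\in\cI(\bQ).$$
For a partition $\Pi$ of $\cI(\bQ)$, let $\Gamma(\cF,\Pi)$ be its preimage under the surjection $\sh$.
\end{definition}

If all cells are complete, then $\bQ$ is the poset of cells, $\sh(x)$ is the ideal generated by the cells on which $x$ is nonzero, and the type of $B$ is just $|\bH_B|$.

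\begin{definition}
$\Pi$ is \emph{admissible} if the following two conditions hold:

{\bf(1)} For all blocks $C,C'$ of $\Pi$, the numbers $|\{A'\in C'\mid A'\subseteq A\}|$ and $|\{A'\in C'\mid A'\supseteq A\}|$ do not depend on $A\in C$;

{\bf(2)} Principal ideals in the same block have generators of the same type.
\end{definition}

The orbits of any group of type-preserving automorphisms of $\bQ$ form an admissible partition. There are other examples: the nonschurian set association schemes of \cite{Eb} satisfy (1) on a Boolean lattice.

\subsection{Main results}

\begin{theorem}\label{suff}
If $\Pi$ is admissible, then $\Gamma(\cF,\Pi)$ is reflexive. When all cells are complete, its dual is the preimage of $\Pi$ under $\chi\mapsto\{B\mid\chi\text{ is trivial on }B\cup\dn B\}$.
\end{theorem}

\begin{theorem}\label{main}
Assume that $h_i\geqslant4$ for all $i\in\Omega$. Then a support partition of $\bH$ is reflexive if and only if it equals $\Gamma(\cF,\Pi)$ for a frame $\cF$ and an admissible $\Pi$. Here every cell is complete or a parity cell, and every cell is complete if all $h_i\geqslant5$.
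\end{theorem}

\begin{theorem}\label{weights}
Let $w$ be a weight that respects support, and assume one of the following:

{\bf(a)} $h_i\geqslant3$ for all $i\in\Omega$;

{\bf(b)} All singletons have the same weight.

\noindent Then $\Gamma_w$ is reflexive if and only if $\Gamma_w=\Gamma(\cF,\Pi)$ for a frame $\cF$ and an admissible $\Pi$. In case (a) the cells can be taken complete. In case (b) they can be taken pairwise incomparable, with a common intersection array, and with no parity cell.
\end{theorem}

\begin{remark}\label{sharp}
The hypotheses cannot be dropped. On $\mathbb F_3^n$ with $n\geqslant4$, split the nonzero vectors by their Hamming weight modulo $3$. By Witt's theorem this gives the orbits of the orthogonal group of $\sum x_i^2$, so the partition is reflexive. On $\mathbb F_2^3$, give $000,100,011,111$ the weights $0,1,3,4$, and give the other four vectors the weight $2$. This weight respects support. It is reflexive, since its blocks are the points of a subgroup and the complement of that subgroup. Lemma \ref{size} below shows that neither partition comes from an admissible $\Pi$.
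\end{remark}

\subsection{Some consequences}

When all $h_i$ are equal and all cells are complete, admissibility does not involve the alphabet. Thus Theorems \ref{suff} and \ref{main} give the following.

\begin{corollary}
The partitions of $2^\Omega$ that induce a reflexive partition of $G^\Omega$ are the same for all abelian groups $G$ of order at least $5$. Each of them induces a reflexive partition of $G^\Omega$ for every finite abelian group $G\neq0$.
\end{corollary}

For a covering $\mathcal K$ of $\Omega$, Gabidulin's \emph{combinatorial weight} \cite{Ga} of $S$ is the least number of members of $\mathcal K$ needed to cover $S$. We may assume that no member of $\mathcal K$ contains another.

\begin{corollary}\label{comb}
The combinatorial weight of $\mathcal K$ induces a reflexive partition if and only if one of the following holds:

{\bf(1)} $\mathcal K$ is a partition of $\Omega$ and the groups $\bH_B$, $B\in\mathcal K$, have equal orders;

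{\bf(2)} All $h_i=2$, $|\Omega|\geqslant3$, and $\mathcal K$ consists of all $2$-subsets or of all $(|\Omega|-1)$-subsets of $\Omega$.
\end{corollary}

The MacWilliams extension property implies reflexivity \cite[Section 5]{XKH2}. So the conjecture of \cite{PMF}, that the covering by all $k$-subsets has this property over $\mathbb F_2$, fails for every $k$ with $3\leqslant k\leqslant|\Omega|-2$. Counterexamples for several ranges of $k$ were first given in \cite{XKH2}.

\section{Partitions built on a frame}

Throughout this section we fix a frame $\cF$. For $A\in\cI(\bQ)$, let $s_B(A)$ be the number of elements $(B,k)$ in $A$.

\subsection{Admissible partitions are reflexive}

\begin{lemma}\label{size}
Let $\Pi$ be admissible. Then ideals in the same block have the same size and contain the same number of elements of each type. Moreover, the principal ideals form a union of blocks.
\end{lemma}

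\begin{proof}
We show by induction on $|A|$ that $A\sim A'$ implies $|A'|\geqslant|A|$. Let $A\neq\emptyset$, and take an ideal $A_0\subset A$ of size $|A|-1$. There is $A_0'\subseteq A'$ with $A_0'\sim A_0$. If $A_0'=A'$, then $A_0\sim A$, although $A$ contains more members of this block than $A_0$ does. Hence $|A'|>|A_0'|\geqslant|A_0|$, as required.

It follows that the number of lower covers of an ideal is constant on blocks. An ideal is principal exactly when this number is $1$. Finally, the elements of $A$ of a given type correspond to the principal ideals inside $A$ with a generator of that type, and the principal ideals of that type form a union of blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
Let $V_B$ be the space of functions of $\rho_B$, with basis $u_k=[\rho_B\leqslant k]$, $0\leqslant k\leqslant r_B$. For an ideal $A$, the tensor $u_A=\bigotimes_Bu_{s_B(A)}$ is the indicator of $\{x\mid\sh(x)\subseteq A\}$. The sums $\sum_{A\in C}u_A$, $C\in\Pi$, are linearly independent class functions. They therefore form a basis of the space $\mathcal S$ of class functions.

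Let $J$ be the set of all cells with a given intersection array, of diameter $r$, and identify their spaces $V_B$ with a single space $V$. Let $G$ be the connected group of all $g\in\mathrm{GL}(V)$ with $gu_0=u_0$ and $gu_r\in\mathbb Cu_r$. We claim that $\bigotimes_{B\in J}g$ preserves $\mathcal S$ for every $g\in G$.

The Lie algebra of $G$ is spanned by the matrix units $e_{jk}:u_k\mapsto u_j$ with $0<k<r$, together with $e_{rr}$. Let $T_{jk}$ be the sum over $B\in J$ of $e_{jk}$ acting on the factor $B$. It suffices to show that these operators preserve $\mathcal S$. For $T_{kk}$ this follows from Lemma \ref{size}, since $T_{kk}$ multiplies $u_A$ by $|\{B\in J\mid s_B(A)=k\}|$.

If $0<s_B(A)<r$, then changing $s_B(A)$ arbitrarily gives another ideal. For $j=k\pm1$, consider the coefficient of $u_{A'}$ in $T_{jk}\sum_{A\in C}u_A$. Suppose that the type counts of $A'$ differ from those on $C$ by the addition ($j=k+1$) or removal ($j=k-1$) of one element of the relevant type. Then the coefficient is the number of members of $C$ comparable with $A'$. Otherwise it is $0$. In both cases it depends only on the block of $A'$. For $|j-k|>1$, use induction and the commutator relation $T_{jk}=T_{jl}T_{lk}-T_{lk}T_{jl}$, with $l$ strictly between $j$ and $k$. This proves the claim.

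The convolution algebra $V_B$ has primitive idempotents $\varepsilon_0=1/|\bH_B|$, $\varepsilon_1,\dots,\varepsilon_r$, which we order by decreasing eigenvalue of the graph. Put $v_k=\varepsilon_0+\dots+\varepsilon_{r-k}$. Since $v_0=u_0$ and $v_r=u_r/|\bH_B|$, the map $u_k\mapsto v_k$ lies in $G$, and it depends only on the intersection array. Applying the claim to each $J$, we see that $\mathcal S$ is spanned by the sums $\sum_{A\in C}v_A$, where $v_A=\bigotimes_Bv_{s_B(A)}$.

For $\chi\in\hat\bH$, let $j_B$ be the index with $\hat\varepsilon_{j_B}(\chi_B)=1$, and let $U(\chi)$ be the largest ideal with $s_B\leqslant r_B-j_B$ for all $B$. Then $\hat v_A(\chi)=[A\subseteq U(\chi)]$. So the transform of $\mathcal S$ is spanned by the functions $\chi\mapsto|\{A\in C\mid A\subseteq U(\chi)\}|$. These are constant on the blocks of $U^{-1}(\Pi)$. Since $\dim\mathcal S=|\Pi|$, they span all functions constant on these blocks. Thus the dual partition is $U^{-1}(\Pi)$ and has $|\Pi|$ blocks, and Theorem \ref{known} applies. For complete cells, $U$ is the map in the statement.
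\end{proof}

\subsection{A converse}

Let $X,Y$ be unions of blocks of a reflexive support partition. As $Y=-Y$, the number $|\{y\in Y\mid x+y\in X\}|$ is a class function of $x$, by Theorem \ref{known}. Also, $X+Y$ and the subgroup generated by $X$ are unions of blocks. We use these facts without further comment.

\begin{proposition}\label{nec}
Suppose that $\Gamma(\cF,\Pi)$ is reflexive, and that

{\bf(i)} Ideals in the same block of $\Pi$ have the same size;

{\bf(ii)} The ideals $\langle(B,1)\rangle$, where $B$ runs over all cells, form a union of blocks.

\noindent Then $\Pi$ is admissible.
\end{proposition}

\begin{proof}
Write $\|x\|=|\sh(x)|$ and $E_{B,k}=\{y\mid\sh(y)=\langle(B,k)\rangle\}$. Call $B$ \emph{hidden} in $A$ if $s_{B'}(A)>0$ for some $B'>B$. For $x$ of shape $A$ and $y\in E_{B,k}$, put $s=s_B(A)$ and $t=\rho_B(x_B+y_B)$. The definition of shape gives the following rules.
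\begin{itemize}
\item If $B$ is hidden in $A$, then $\sh(x+y)=A$.
\item If $s=0$, then $\sh(x+y)=A\cup\langle(B,k)\rangle$.
\item If $s>0$ and $B$ is not hidden, then $s=\rho_B(x_B)$. For $t>0$, the shape of $x+y$ is obtained from $A$ by changing $s_B$ to $t$. For $t=0$, it is a proper subset of $A$.
\end{itemize}
By (ii), the cells fall into families $J$ such that $\{\langle(B,1)\rangle\mid B\in J\}$ is a block. By (i), each $J$ is an antichain. For a family $J$, put $E_k=\bigcup_{B\in J}E_{B,k}$, where $E_{B,k}=\emptyset$ if $k>r_B$. The function
$$\Delta(x)=|\{y\in E_1\mid\|x+y\|<\|x\|\}|$$
is a class function, and it equals $|\bH_{\dn B}|$ on $E_{B,1}$. So $m=|\bH_{\dn B}|$ is the same for all $B\in J$.

{\bf Step 1.} \emph{Each $E_k$ is a union of blocks, and the cells of $J$ have the same intersection array.}

Let $z=x+y$ with $x\in E_{B,k}$, $y\in E_{B',1}$ and $B,B'\in J$. If $B\neq B'$, then $z$ determines $\{B,B'\}$ and has at most $2m$ such representations. If $B=B'$ and $\|z\|=\|x\|+1$, then $z\in E_{B,k+1}$. Every element of $E_{B,k+1}$ has $mc_{k+1}>2m$ representations, by (\ref{c3}). So $E_{k+1}$ is defined by the value of $\|z\|$ and the inequality $(1_{E_k}*1_{E_1})(z)>2m$. By induction it is a union of blocks.

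For $j,k\geqslant1$, the function $1_{E_j}*1_{E_k}$ equals $mp^1_{jk}(B)$ on $E_{B,1}$. Hence the numbers $p^1_{jk}$ do not depend on $B\in J$. They determine the array, because $\kappa_j=\sum_kp^1_{jk}$ and $\kappa_1p^1_{jk}=\kappa_jp^j_{1k}$. This proves Step 1, and with it condition (2) of admissibility. Let $r$ be the common diameter.

{\bf Step 2.} \emph{The numbers $n_s(A)=|\{B\in J\mid s_B(A)=s\}|$ and $\nu(A)=|\sh^{-1}(A)|$ are constant on blocks.}

For $x$ of shape $A$ and $1\leqslant k\leqslant r$, the rules give
$$|\{y\in E_k\mid\|x+y\|\geqslant\|x\|+k\}|=m\sum_{s=0}^{r-k}p^s_{k,s+k}\,n_s(A).$$
The left side is a class function, and the system is triangular with positive coefficients. This handles $n_0,\dots,n_{r-1}$, and hence $n_r$. Let $n'(A)$ count the cells of $J$ that have $s_B(A)=r$ and are not hidden. Since $\Delta=m(\sum_{0<s<r}c_sn_s+c_rn')$, also $n'$ is constant on blocks. Finally, $\nu$ is the product over all families $J$ of
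$$\kappa_r^{\,n'}\,|\bH_B|^{n_r-n'}\prod_{0<s<r}\kappa_s^{\,n_s}.$$

{\bf Step 3.} \emph{The covering relation between any two blocks $C,C'$ is biregular.}

Give $(B,k)$ the label $(J,k)$, where $J$ is the family containing $B$. By Step 2, whenever $A'\in C'$ covers $A\in C$, the element of $A'\setminus A$ has one and the same label, say $(J,s+1)$. For $x$ of shape $A\in C$ and for $A'\in C'$, the rules show that the number of $y\in E_1$ with $\sh(x+y)=A'$ is $mb_s[A\subset A']$. Summing over $A'$, we see that $|\{A'\in C'\mid A'\supset A\}|$ does not depend on $A\in C$.

Now fix $A'\in C'$, and count the pairs $(x',y)$ with $\sh(x')=A'$, $y\in E_1$ and $\sh(x'+y)\in C$. Their number is $\nu(A')$ times a constant depending only on $C,C'$. It also equals $mb_s\sum_{A\in C,\,A\subset A'}\nu(A)$. As $\nu$ is constant on blocks, $|\{A\in C\mid A\subset A'\}|$ does not depend on $A'\in C'$.

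{\bf Step 4.} For a label $\lambda$ and a function $f$ on $\cI(\bQ)$, let $(R_\lambda f)(A)$ be the sum of $f$ over the covers of $A$ obtained by adding an element with label $\lambda$. By Step 3, $R_\lambda$ preserves the functions that are constant on blocks. Elements with the same label generate ideals of the same size, so they form an antichain. Order the labels by this size. Every ideal $A'\supseteq A$ is obtained from $A$ in exactly one way by adding a set of elements of each label in turn, and the elements of each set can be added in any order. Hence the operator $f\mapsto\big(A\mapsto\sum_{A'\supseteq A}f(A')\big)$ is a product of the operators $\exp(R_\lambda)$, and it preserves the functions constant on blocks. The same argument applies to removing elements. This is condition (1) of admissibility.
\end{proof}

\section{Alphabets of size at least four}

In this section all $h_i\geqslant4$, and $\Gamma$ is a reflexive support partition. We also regard its blocks as families of subsets of $\Omega$. On each coordinate the Fourier transform maps the span of $\delta$ and $1$ to the span of $\delta$ and $1$. So $\widehat\Gamma$ is a reflexive support partition too, and everything we prove for $\Gamma$ holds for $\widehat\Gamma$.

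Call $(S,Z,S')$ a \emph{triangle} if $S\triangle Z\subseteq S'\subseteq S\cup Z$. Since all $h_i\geqslant3$, this means that $S,Z,S'$ are the supports of $u,z,u+z$ for some $u,z\in\bH$.

\subsection{An inequality for distinguishing numbers}

The \emph{distinguishing number}
$$d(y)=|\{x\in\bH\mid x\not\sim x+y\}|=|\bH|-\sum_{X\in\Gamma}(1_X*1_X)(y)$$
is a class function. We write $d(Y)$ for its value on codewords with support $Y$.

\begin{lemma}\label{key}
Let $i\in Y\subseteq\Omega$. Then $d(Y)\geqslant d(\{i\})$, with equality if and only if $Y\sim\{i\}$. If $Y\sim\{i\}$ and $(S,Y-i,S')$ is a triangle of subsets of $\Omega-i$, then
\begin{equation}\label{alt}
S+i\sim S'+i,\qquad\text{or}\qquad h_i=4,\quad S+i\sim S',\quad S'+i\sim S.
\end{equation}
\end{lemma}

\begin{proof}
Fix $0\neq a\in H_i$. For $u\in\bH_{\Omega-i}$, let $\alpha(u)$ and $\beta(u)$ be the blocks of $u$ and $u+a$. Both are even functions of $u$. Let $z$ have support $Y-i$, and write $u'=u+z$. We compute $d(a+z)$ by separating the cases $x_i=0$, $x_i=-a$ and $x_i\notin\{0,-a\}$. The substitution $u\mapsto-u'$ shows that the first two cases contribute equally. Therefore
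$$d(Y)=2\sum_u[\alpha(u)\neq\beta(u')]+(h_i-2)\sum_u[\beta(u)\neq\beta(u')].$$
In particular $d(\{i\})=2\sum_u[\alpha(u)\neq\beta(u)]$. Subtracting, we obtain
\begin{align*}
d(Y)-d(\{i\})={}&(h_i-4)\sum_u[\beta(u)\neq\beta(u')]\\
&+2\sum_u\big([\alpha(u)\neq\beta(u')]+[\beta(u')\neq\beta(u)]-[\alpha(u)\neq\beta(u)]\big).
\end{align*}
Every summand is nonnegative, which proves the inequality.

Suppose that equality holds. Then, for every choice of $z$ and $u$, the relation $\beta(u)\neq\beta(u')$ forces $h_i=4$ and $\alpha(u)=\beta(u')$. Replacing $u$ by $-u'$ also gives $\alpha(u')=\beta(u)$. This is (\ref{alt}). Since $\alpha(0)=\{0\}\neq\beta(z)$, the case $u=0$ gives $Y\sim\{i\}$. Conversely, $Y\sim\{i\}$ implies equality because $d$ is a class function.
\end{proof}

\subsection{The blocks that contain a singleton}

Fix a block $E$ that contains a singleton, and let $d_0>0$ be the value of $d$ on $E$. Put
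$$\Omega_E=\{i\mid\{i\}\in E\},\qquad W=\{i\mid d(\{i\})<d_0\}.$$
By Lemma \ref{key}, $\bH_W$ is generated by $\{x\mid d(x)<d_0\}$. So it is a union of blocks, and it is disjoint from $E$. If $Y\in E$ and $i\in Y\setminus W$, then $d(\{i\})=d(Y)$, whence $i\in\Omega_E$. Thus every member of $E$ lies in $W\cup\Omega_E$ and meets $\Omega_E$.

\begin{lemma}\label{local}
There is a partition $J_E$ of $\Omega_E$ into complete cells and parity cells, and a set $\dn B\subseteq W$ for each $B\in J_E$, such that $E$ is the disjoint union of the sets
$$E_B=\{x\in\bH_{B\cup\dn B}\mid\rho_B(x_B)=1\},\qquad B\in J_E.$$
\end{lemma}

\begin{proof}
For $i\in\Omega_E$, put
$$K_i=\{Z\subseteq\Omega-i\mid Z+i\in E\},\qquad L_i=\{l\mid\{l\}\in K_i\}.$$
By (\ref{alt}), if $Z,Z'\in K_i$ and $(Z',Z,R)$ is a triangle, then
\begin{equation}\label{K}
R\in K_i,\qquad\text{or}\qquad h_i=4,\quad R\in E,\quad R+i\sim Z'.
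\end{equation}
We first derive four facts.

{\bf(A)} \emph{$K_i$ is closed under adding or deleting an element $l\in L_i$.} Take $Z'=\{l\}$ and $R=Z\triangle\{l\}$ in (\ref{K}). The second alternative gives $R+i\sim\{l\}$. For $l\in W$ this is impossible, and for $l\in\Omega_E$ it gives $R\in K_i$.

{\bf(B)} \emph{If $Z\in K_i$ and $l\in Z\setminus L_i$, then $h_i=4$, $l\in\Omega_E$ and $Z\notin E$.} Take $Z'=Z$ and $R=\{l\}$ in (\ref{K}), and note that $\{i,l\}\notin E$.

{\bf(C)} \emph{If $l\in L_i\cap\Omega_E$, then $L_i+i=L_l+l$.} Clearly $i\in L_l$. For $j\in L_i-l$, (A) gives $\{i,l,j\}\in E$, and (A) for $l$ then gives $\{l,j\}\in E$. The reverse inclusion follows by symmetry.

{\bf(D)} \emph{If $Y\in E$, $i\in Y\cap\Omega_E$ and $l\in Y\setminus(L_i+i)$, then $l\in\Omega_E$, $h_i=h_l=4$ and $L_i=L_l\subseteq W$.} By (B) we have $l\in\Omega_E$ and $h_i=4$. Also $i\notin L_l$, so the situation is symmetric in $i$ and $l$. Let $j\in L_l$. By (A), $Y'=Y+j$ lies in $E$. If $j\in\Omega_E$, then $l\in L_j$, so $Y'-l\in E$ by (A). This contradicts (B), applied to $Y'-l\in K_l$ and its element $i$. Hence $j\in W$. Now (B), applied to $Y'-i\in K_i$, gives $j\in L_i$. Thus $L_l\subseteq L_i\cap W$, and symmetry finishes the proof of (D).

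Put $K_i^\circ=\{Z\in K_i\mid Z\cap L_i=\emptyset\}$. By (A), $K_i$ consists of the unions of a member of $K_i^\circ$ with a subset of $L_i$.

Suppose first that $K_i^\circ=\{\emptyset\}$. We assign to $i$ the complete cell $B=(L_i+i)\cap\Omega_E$, with $\dn B=L_i\cap W$. By (C) and (D), every element of $B$ is assigned the same cell and the same set $\dn B$.

Suppose next that $\emptyset\neq Z\in K_i^\circ$, and put $Y=Z+i$. By (D), $Y\subseteq\Omega_E$, and every $l\in Y$ has $h_l=4$ and $L_l=L_i\subseteq W$. Let $l\in R\subseteq Y$ with $|R|\geqslant2$. By (B), at most one of $R$ and $R-l$ lies in $E$. At least one does, by (\ref{K}) applied to $l$ and the triangle $(Y-l,Y-l,R-l)$. So a subset of $Y$ lies in $E$ exactly when its size is odd. Hence all members of $K_i^\circ$ have even size, and $K_i^\circ$ is closed under taking even subsets.

It is also closed under symmetric difference. Otherwise (\ref{K}) gives $R=Z\triangle Z'\in E$ for some $Z,Z'\in K_i^\circ$. For $l\in R$, the set $R-l$ would then be a member of $K_l^\circ$ of odd size, which we have just excluded. The two closure properties imply that $K_i^\circ$ consists of all even subsets of $B-i$, where $B=\{i\}\cup\bigcup K_i^\circ$ and $|B|\geqslant3$. We assign to $i$ the parity cell $B$, with $\dn B=L_i$. For $l\in B-i$, all triples $\{i,l,j\}\subseteq B$ lie in $E$. So the cell assigned to $l$ contains $B$, and by symmetry it equals $B$.

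Every member of $E$ has the form $Z+i$ with $i\in\Omega_E$ and $Z\in K_i$, so the lemma follows.
\end{proof}

Letting $E$ vary, we obtain a partition of $\Omega$ into cells. Let $B(i)$ be the cell containing $i$, and write $l\preccurlyeq i$ if $l\in B(i)\cup\dn B(i)$. By Lemma \ref{local},
\begin{equation}\label{order}
l\preccurlyeq i\iff\text{there is }Y\sim\{i\}\text{ with }i,l\in Y.
\end{equation}

Let $l\in\dn B(i)$, and let $l\in Y\sim\{l\}$. Then $Y\subseteq W$, where $W$ is the set attached to the block of $\{i\}$. Apply (\ref{alt}) to $l$ and the triangle $(\{i\},Y-l,Y-l+i)$. It gives $Y+i\sim\{i,l\}$ or $Y+i\sim\{i\}$. Since $\{i,l\}\sim\{i\}$, in both cases $Y\subseteq\dn B(i)$. Thus $B(l)\cup\dn B(l)\subseteq\dn B(i)$. Consequently $\preccurlyeq$ induces a partial order on the cells, in which $\dn B$ is the union of the cells strictly below $B$. We have obtained a frame $\cF$.

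\begin{lemma}\label{functions}
The cells of $J_E$ are all complete or all parity cells, and the groups $\bH_B$, $B\in J_E$, have equal orders. Let $f$ be $\delta$ or $1$, or $\varphi_B$ in the parity case. Then
$$\chi\longmapsto\sum_{B\in J_E}f(\chi_B)\,[\chi\text{ is trivial on }\dn B]$$
is a class function of $\widehat\Gamma$.
\end{lemma}

\begin{proof}
For $x\in E_B$, exactly $|\bH_{\dn B}|$ elements $y\in\bH_W$ satisfy $x+y\in E$. So $m=|\bH_{\dn B}|$ is the same for all $B\in J_E$. Put
$$I=\bigcup_{B\in J_E}\{x\in\bH_{B\cup\dn B}\mid x_B\neq0\}.$$
On $I\setminus E$ we have $1_E*1_E\geqslant20m$. Outside $I\cup\bH_W$ we have $1_E*1_E\leqslant2m$, because the two summands must come from two distinct cells, which are determined by the sum. Hence $I$ is a union of blocks.

On $E_B$, the function $1_I*1_I$ equals $m(|\bH_B|-2)$, and $1_E*1_{I\setminus E}$ is positive exactly when $B$ is a parity cell. This proves the first assertion.

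On $\bH_W$, the function $1_I*1_I$ equals $m(|\bH_B|-1)F$, where $F=\sum_{B\in J_E}1_{\bH_{\dn B}}$. So $F$, $F+1_I$ and $F+1_I-2\cdot1_E$ are class functions. These are the functions $\sum_Bf(x_B)[x\in\bH_{B\cup\dn B}]$ for $f=\delta$, $f=1$ and, in the parity case, $f=\varphi_B$. Now take Fourier transforms and use (\ref{phi}).
\end{proof}

\subsection{Comparison with the dual partition}

So far we have described only the blocks of singletons. To control the other blocks, we use the frame $\cF^*$ obtained from $\widehat\Gamma$, with its preorder $\preccurlyeq^*$.

\begin{lemma}\label{opposite}
We have $l\preccurlyeq i$ if and only if $i\preccurlyeq^*l$. Moreover, if $S\subseteq S'$ and $S\sim S'$, then every $l\in S'$ satisfies $l\preccurlyeq t$ for some $t\in S$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{functions} to $\widehat\Gamma$ with $f=\delta$, and sum over the blocks of $\widehat\Gamma$ that contain a singleton. We find that the number of cells of $\cF^*$ lying $\preccurlyeq^*$-above or containing some element of $S$ depends only on the block of $S$. Hence, if $S\subseteq S'$ and $S\sim S'$, every $l\in S'$ satisfies $t\preccurlyeq^*l$ for some $t\in S$. Taking $S=\{i\}$ and using (\ref{order}), we see that $l\preccurlyeq i$ implies $i\preccurlyeq^*l$. The converse follows by exchanging $\Gamma$ and $\widehat\Gamma$. Both assertions follow.
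\end{proof}

\begin{lemma}\label{shape}
Codewords with the same shape in $\cF$ lie in the same block of $\Gamma$.
\end{lemma}

\begin{proof}
Recall that $L_i$ is $(B(i)-i)\cup\dn B(i)$ if $B(i)$ is complete, and $\dn B(i)$ if it is a parity cell. We first prove that
\begin{equation}\label{period}
T+i\sim T+i+l\quad\text{for all }i\in\Omega,\ l\in L_i,\ T\subseteq\Omega.
\end{equation}
Choose a counterexample $(i,l,T)$ with $|T|$ minimal, so that $i,l\notin T$. By (\ref{alt}) for the triangle $(T,\{l\},T+l)$,
$$T\sim T+i+l,\qquad T+i\sim T+l.$$
By Lemma \ref{opposite}, there is $t\in T$ with $i\preccurlyeq t$. If $i\in L_t$, then minimality, applied to $(t,i,T-t)$, gives $T\sim T+i$. Otherwise $i$ and $t$ lie in the same parity cell, so $l\in L_t$, and minimality gives $T\sim T+l\sim T+i$. In both cases $T+i\sim T+i+l$, a contradiction.

Next, let $B$ be a parity cell, and let $T$ be disjoint from $B\cup\up B$. We show that, for nonempty $R\subseteq B$, the block of $T\cup R$ depends only on the parity of $|R|$. By Lemma \ref{opposite}, $T\cup R\not\sim T$. Let $|R|$ be odd and $i\in R$. Then (\ref{alt}) for the triangle $(T,R-i,T\cup(R-i))$ gives $T+i\sim T\cup R$. Any two elements of $B$ lie in a triple, so all sets $T\cup R$ with $|R|$ odd lie in one block.

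Now let $|R|$ and $|R'|$ be even, with $i\in R\cap R'$. Apply (\ref{alt}) to the triangle
$$\big(T\cup(R-i),\ R\triangle R',\ T\cup(R'-i)\big).$$
Either $T\cup R\sim T\cup R'$, or both sets lie in the block found for odd sizes. So they are equivalent in any case. Two disjoint nonempty even sets are linked through a pair that meets both.

Finally, let two supports have the same shape. By (\ref{period}), we may add to each of them every cell below a cell that it meets, and every complete cell that it meets. The resulting sets differ only on the maximal parity cells of the shape, where they have nonempty intersections of equal parity. By the preceding two paragraphs, we can change these cells one at a time.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

One direction is Theorem \ref{suff}. Conversely, let $\Gamma$ be reflexive. By Lemma \ref{shape}, $\Gamma=\Gamma(\cF,\Pi)$ for some $\Pi$. Hypothesis (ii) of Proposition \ref{nec} holds by Lemma \ref{local}. It remains to verify (i).

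By Lemma \ref{opposite}, $\cF$ and $\cF^*$ have the same cells as sets, with opposite orders. Suppose that $B$ is complete in $\cF^*$. By Lemma \ref{shape}, the class functions of $\widehat\Gamma$ depend on $\chi_B$ only through whether it is trivial. So the class functions of $\Gamma$ depend on $x_B$ only through whether it is zero, and $B$ is complete in $\cF$. By symmetry, the two frames have the same parity cells.

Let $J^*$ be the family of cells attached to a block of $\widehat\Gamma$ that contains a singleton. Put
\begin{align*}
n_0(x)&=|\{B\in J^*\mid x_{\up B}=0,\ x_B=0\}|,\\
n_1(x)&=|\{B\in J^*\mid x_{\up B}=0,\ \rho_B(x_B)=1\}|.
\end{align*}
By Lemma \ref{functions} for $\widehat\Gamma$, both are class functions of $\Gamma$. The contribution of $J^*$ to $|\sh(x)|$ is $|J^*|-n_0(x)$ if its cells are complete, and $2|J^*|-2n_0(x)-n_1(x)$ if they are parity cells. Summing over all $J^*$ gives (i). By Proposition \ref{nec}, $\Pi$ is admissible.\qed

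\section{Weights that respect support}

In this section the $h_i\geqslant2$ are arbitrary unless stated otherwise, and $w$ is a weight that respects support such that $\Gamma_w$ is reflexive.

\subsection{A subgroup attached to each coordinate}

\begin{lemma}\label{subgroup}
For each $i\in\Omega$, the set
$$N_i=\{z\in\bH_{\Omega-i}\mid w(\supp(z)+i)>w(z)\}$$
is a subgroup. If $h_j\geqslant3$ and some $z\in N_i$ has $z_j\neq0$, then $H_j\subseteq N_i$.
\end{lemma}

\begin{proof}
Fix $0\neq a\in H_i$. For a function $f$ that depends only on support, define $\partial f(z)=f(z)-f(z+a)$ on $\bH_{\Omega-i}$. On $\bH_{\Omega-i}\times H_i$ we have $f=\partial f\otimes\delta+f_1\otimes1$ for some $f_1$. Hence $\partial(f*f)=\partial f*\partial f$.

The function $\partial w$ is nonpositive, and it is nonzero exactly on $N_i$. So $\partial(w*w)$ is nonzero exactly on $N_i+N_i$. But $w*w$ is a class function, so $\partial(w*w)$ vanishes outside $N_i$. Thus $N_i+N_i\subseteq N_i$, and $0\in N_i$.

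For the last assertion, change $z_j$ to another nonzero value and subtract. This gives a nonzero element of $H_j\cap N_i$, and membership in $N_i$ depends only on support.
\end{proof}

\subsection{Proofs of Theorem \ref{weights} and Corollary \ref{comb}}

\begin{proof}[Proof of Theorem \ref{weights}]
By Theorem \ref{suff}, only necessity needs proof. In each case we construct a frame for which $w$ is a strictly increasing function of the shape, and then apply Proposition \ref{nec}.

{\bf Case (a).} Write $i\preccurlyeq j$ if $w(\{i,j\})=w(\{j\})$. By Lemma \ref{subgroup}, $N_i$ has the form $\bH_U$. So $w(S+i)=w(S)$ if and only if $i\preccurlyeq j$ for some $j\in S$. If $l\preccurlyeq i\preccurlyeq j$, then $w(\{j\})=w(\{l,i,j\})\geqslant w(\{l,j\})$, so $\preccurlyeq$ is transitive. Its equivalence classes, taken as complete cells, form a frame, and $w$ is a strictly increasing function of the shape.

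Let $E$ be a block that contains a singleton, let $w_0$ be its weight, and put $W=\{l\mid w(\{l\})<w_0\}$. The group $\bH_W$ is generated by $\{x\mid w(x)<w_0\}$, so it is a union of blocks and is disjoint from $E$. Thus each $Y\in E$ contains some $j\notin W$. Then $w(\{j\})=w(Y)$, so $Y$ and $\{j\}$ have the same shape. This proves (ii).

Let $J$ be the family of cells whose principal ideals make up $E$. For $x\in E$ of shape $\langle B\rangle$,
$$|\{y\in\bH_W\mid x+y\in E\}|=|\bH_{\dn B}|,\qquad(1_E*1_E)(x)=|\bH_{\dn B}|(|\bH_B|-2).$$
So $e=|\bH_{\dn B}|(|\bH_B|-1)$ is the same for all $B\in J$. For arbitrary $x$,
$$|\{y\in E\mid w(x+y)>w(x)\}|=e\,|J\setminus\sh(x)|.$$
Hence $|J\cap\sh(x)|$ is a class function. Summing over $J$ gives (i).

{\bf Case (b).} We identify $N_i$ with the family of its supports. Write $i\approx j$ if $w(\{i,j\})=w(\{i\})=w(\{j\})$. Let $i\approx j$ with $i\neq j$, and let $i,j\notin S$. Since $N_i$ is a subgroup and $\{j\}\notin N_i$, the sets $S$ and $S+j$ cannot both lie in $N_i$. The same holds with $i$ and $j$ exchanged. So if $S\in N_i$, then
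$$w(S+j)=w(S+i+j)>w(S).$$
This gives $S\in N_j$, and then $w(S+i)=w(S+i+j)$ as well. By symmetry, the only other possibility is that $S$ lies in neither $N_i$ nor $N_j$. In both cases $w(S+i)=w(S+j)$. Thus $w$ is invariant under the transposition of $i$ and $j$, and $\approx$ is an equivalence relation.

Let $B$ be the class of $i$. For $j\notin B$ we have $H_j\subseteq N_i$. So there is a set $\Lambda\subseteq\{0,\dots,|B|-1\}$, depending only on $B$, such that for $S\subseteq\Omega-i$,
$$w(S+i)>w(S)\iff|S\cap B|\in\Lambda.$$
We have $0\in\Lambda$ and $1\notin\Lambda$. Suppose that $h_j\geqslant3$ for some $j\in B$ and that $0\neq k\in\Lambda$. Choose $i\in B-j$ and a $k$-subset of $B-i$ containing $j$. Lemma \ref{subgroup} then gives $1\in\Lambda$, a contradiction. So $\Lambda=\{0\}$ unless $B$ is binary.

If $B$ is binary and $\Lambda$ contains some $k$ with $0<k<|B|-1$, then adding two suitable vectors of weight $k$ gives $2\in\Lambda$. As $1\notin\Lambda$, the set $\Lambda$ then consists of all even numbers below $|B|$. The remaining possibilities are $\Lambda=\{0,|B|-1\}$ with $|B|\geqslant3$, and $\Lambda=\{0\}$. In these three cases we make $B$ a halved cube cell, a cocktail party cell and a complete cell, respectively.

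Declare the cells pairwise incomparable. Then $w$ is a strictly increasing function of the shape. The codewords of least positive weight form a block $E$, and they are exactly those whose shape has size $1$. This gives (ii). Also $|\sh(x)|=\sum_B\rho_B(x_B)$ is the least number of elements of $E$ with sum $x$, which gives (i). By Proposition \ref{nec}, $\Pi$ is admissible, and in particular all cells have the same intersection array.
\end{proof}

\begin{proof}[Proof of Corollary \ref{comb}]
The combinatorial weight of $x$ is the least number of codewords of weight $1$ with sum $x$. Suppose that it is reflexive, and take the frame from Case (b). Then $w(x)=|\sh(x)|$, and $\mathcal K$ is the family of maximal supports of weight $1$. If the cells are complete, we obtain (1).

Otherwise their common diameter is at least $2$. If there were two cells $B\neq B'$, then the principal ideal $\langle(B,2)\rangle$ and the nonprincipal ideal $\{(B,1),(B',1)\}$ would lie in one block, contrary to Lemma \ref{size}. So $\Omega$ is a single halved cube cell or cocktail party cell, and we obtain (2).

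Conversely, in (1) and (2) the partition of the ideals by size is admissible, and Theorem \ref{suff} applies.
\end{proof}

\end{document}
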